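# Multicritical Bifurcation of the Square-Lattice Ashkin-Teller Model: An Essential Singularity at the Potts Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $d=2$, the order-disorder boundary of the Ashkin-Teller model splits in two at the 4-state Potts point. We determine rigorously how fast it splits on the square lattice. When the four-spin coupling exceeds the two-spin coupling by a small $\Delta$, each branch lies at a distance $\exp[-\Theta(\Delta^{-1/2})]$ from the self-dual line, with explicit bounds on the constant in the exponent. The branches are therefore tangent to all orders, and the bifurcation has no finite crossover exponent.

## I. Introduction: The Ashkin-Teller Model and Its Bifurcation Point

In the Ashkin-Teller model [1], each site of $\mathbb Z^2$ carries Ising spins $s_x,t_x$ and their product $\sigma_x=s_xt_x$. The Boltzmann weight is

$$\exp\sum_{\langle xy\rangle}\big[J(s_xs_y+t_xt_y)+M\sigma_x\sigma_y\big]. \tag{1}$$

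We take $M>J>0$. Along a ray $(\beta J,\beta M)$, with plus boundary conditions, $\sigma$ orders above a threshold $\beta_\sigma$ and $s$ orders above a threshold $\beta_s$. The threshold points form two curves $\Gamma_\sigma$ and $\Gamma_s$. Between them is the phase $F_\sigma$, in which only $\sigma$ is ordered.

The self-dual line $\sinh 2J=e^{-2M}$ meets the symmetry line $J=M$ at the 4-state Potts point $P$. Beyond $P$, we label its points $p_\lambda$, $\lambda>0$, by

$$\coth 2J=2\cosh(\lambda/2),\qquad \Delta\equiv M-J=\lambda^2/8+O(\lambda^4). \tag{2}$$

Keçoğlu and Berker [2] found the bifurcation at $P$ by a renormalization-group calculation that is exact on a hierarchical lattice and approximate on the square lattice. On the square lattice itself, Pfister [3] proved that $\beta_\sigma<\beta_s$ for $M>2J$. Glazman and Peled [4] showed that only $\sigma$ is ordered at $p_\lambda$. Aoun, Dober and Glazman [5] then proved that the two curves lie strictly on opposite sides of the self-dual line for all $M>J$. Their continuity argument gives no estimate of the separation. Later results on correlations [6], polarization [7] and conformal invariance at $P$ [8] concern the self-dual line itself.

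Spin-chain, field-theoretic and numerical studies [9–11] indicate that the branches are extremely close near $P$. We know of no earlier rigorous determination of their shape.

**Theorem.** *There are $c,C,\lambda_0>0$ such that, for $0<\lambda<\lambda_0$ and for $\Gamma=\Gamma_\sigma$ or $\Gamma_s$,*

$$c\,\lambda^2e^{-\pi^2/\lambda}\ \le\ \operatorname{dist}(p_\lambda,\Gamma)\ \le\ C\,e^{-\pi^2/(6\lambda)}. \tag{3}$$

*The same bounds hold with $\lambda$ replaced by $\sqrt{8\Delta}$.*

Throughout, $\lambda\le1$, and constants do not depend on $\lambda$.

## II. Method: Nested Bonds, Heights and Loops

### A. Nested bonds

Let $\Lambda_n(x)=x+[-n,n]^2$ and $\Lambda_n=\Lambda_n(0)$. Let $E_n$ be the set of edges with an endpoint in the interior of $\Lambda_n$. Lattice distances and diameters are in the sup norm.

The weight of an edge in (1) is proportional to $1+v\,\mathbf 1[\sigma_x=\sigma_y]+u\,\mathbf 1[\sigma_x=\sigma_y,\,s_x=s_y]$, where

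$$u=2e^{2M}\sinh 2J,\qquad v=e^{2(M-J)}-1 .$$

Expanding gives the random-cluster representation of [12,13]. For a finite edge set $E$, let $P_E$ be the law of a pair of bond configurations $\omega_s\subset\omega_\sigma$, both open outside $E$, with weight

$$u^{|\omega_s\cap E|}\;v^{|\omega_\sigma\setminus\omega_s|}\;2^{k(\omega_s)+k(\omega_\sigma)}. \tag{4}$$

Here $k$ counts clusters. We write $P_n=P_{E_n}$ and $P_\infty=\lim P_n$. The following properties are standard [5,13].

- The pair satisfies the FKG lattice condition, and hence so does $\omega_\sigma$ alone. The measure $P_E$ decreases stochastically as $E$ grows.
- Conditioning a set $F$ to be $\omega_s$-open gives $P_{E\setminus F}$. If $F$ is a circuit, the bonds inside and outside it are independent.
- With plus boundary conditions, $\langle s_0\rangle_n^+=P_n(0\leftrightarrow\partial\Lambda_n\text{ in }\omega_s)$, and likewise for $\sigma$.
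- The dual pair $\omega_\sigma^*\subset\omega_s^*$ has the law (4) on the dual graph, with free boundary conditions and parameters $(4/u,\,2v/u)$. At $p_\lambda$ we have $u=2$ and $2+v=2\cosh(\lambda/2)$.

### B. Heights and loops

In this subsection the parameters are $p_\lambda$. Assign independent fair signs $\sigma$ to the finite clusters of $\omega_\sigma$, and $+$ to its infinite cluster. Assign independent fair signs $\rho$ to the clusters of $\omega_s^*$, so that $\rho$ lives on faces.

**Lemma 1** (cf. [14]). *Under any $P_E$, the field $\rho$ is positively associated.*

*Proof.* By duality, $\rho$ is the product spin of the model (1) on the dual graph with free boundary conditions. Its weight is $e^{M\sum\rho_f\rho_g}Z(V_+)Z(V_-)$. Here $V_\pm$ are the sets of faces of each sign, and $Z(A)$ is the Ising partition function on $A$ with coupling $2J$. The ratio

$$Z(A\cup\{f\})/Z(A)=2\Big\langle\cosh\Big(2J\sum_{g\in A,\,g\sim f}s_g\Big)\Big\rangle_A$$

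increases with $A$ by Griffiths' inequalities. Hence $\ln Z$ is supermodular, which gives the FKG lattice condition. ∎

By Euler's formula, the weight of $(\sigma,\rho)$ is a product over the edges of $E$. An edge contributes $2+v$ if $\sigma$ agrees along it and $\rho$ agrees across it. It contributes $1$ if exactly one of them agrees, and $0$ otherwise. We can therefore define a height function by

$$h(f)-h(x)=\sigma_x\rho_f\qquad(x\text{ a corner of the face }f),$$

with $h=0$ on the infinite cluster of $\omega_\sigma$. It is even on sites and odd on faces.

We next add the Baxter-Kelland-Wu bonds $\eta$ [15,4]. Edges outside $E$ are $\eta$-open. An edge of $E$ is open if the heights of its two faces differ, and closed if the heights of its two endpoints differ. Otherwise it is open with probability $e^{\lambda[h(f)-h(x)]/2}/(2\cosh(\lambda/2))$, independently. Thus $h$ is constant on each cluster of $\eta$ and of $\eta^*$. In particular, $\rho$ is constant on each cluster of $\eta^*$.

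Draw the loops that separate $\eta$ from $\eta^*$, with two quarter-turn arcs at each edge. Give an arc the weight $e^{\lambda(h_1-h_2)/4}$, where $h_1$ is the height on the side around which it turns and $h_2$ is the height on its other side. The joint weight of $(h,\eta)$ is then the product of the arc weights over the edges of $E$.

Call a loop *interior* if all its arcs belong to edges of $E$, and a *boundary loop* otherwise. Let $j=\pm1$ be the jump of $h$ on entering a loop. A loop makes one net turn, so an interior loop has weight $e^{\lambda j}$. Given $\eta$, the jumps are therefore independent, and each interior jump has mean $\tanh\lambda$.

Call a face with a side outside $E$ a *boundary face*. Suppose that $E$ consists of the edges strictly inside a circuit. Then every boundary loop borders the infinite cluster of $\eta$. It is consequently surrounded by no other loop, and it is the outer boundary of an $\eta^*$-cluster that contains a boundary face.

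Finally, suppose that a circuit $\gamma$ is $\omega_s$-open. The spins $\sigma_\gamma\sigma$ and $\sigma_\gamma\rho$ inside $\gamma$ determine $h-h(\gamma)$ there. It follows that, inside $\gamma$, the pair $(h-h(\gamma),\eta)$ has the law just described for the edges inside $\gamma$, independently of everything outside.

### C. Results used from earlier work

**(R1)** [16]. Let $\phi$ be the free self-dual random-cluster measure on $\mathbb Z^2$ with $q=4\cosh^2\lambda$. Then

$$\kappa\equiv\lim_{k\to\infty}\frac{-\ln\phi(0\leftrightarrow(k,k))}{2k}\sim 8e^{-\pi^2/(2\lambda)}\qquad(\lambda\to0).$$

We put $\xi=1/\kappa$. By FKG and reflection symmetry, $\phi(0\leftrightarrow x)\le e^{-\kappa\|x\|}$ for all $x$.

**(R2)** [5]. On the ray through $p_\lambda$, one has $\beta_\sigma<1<\beta_s$. Duality exchanges $\Gamma_\sigma$ and $\Gamma_s$. For any $M>J>0$, if $8N\langle s_0\rangle_N^+<1$ for some $N$, then $s$ is disordered.

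**(R3)** [4,6]. At $p_\lambda$, all boundary conditions in (4) give the same limit $P_\infty$, which is thus self-dual [6]. The infinite-volume height function with boundary values $0,1$ has the following properties [4].

- It can be sampled from the wired self-dual random-cluster measure, whose dual has law $\phi$. The infinite cluster gets height $0$, and the loops get independent jumps of mean $\tanh\lambda$.
- Every connected set of faces of height different from $1$ is finite.
- It can be coupled to $P_\infty$ so that each edge between faces of unequal height is $\omega_s$-open.

## III. Results: Lower and Upper Bounds on the Opening of the Bifurcation

For the lower bound, we show that (R2) applies at a scale of order $\xi\ln\xi$. If it did not, a long enclosed cluster of $\eta^*$ could be built at polynomial cost, whereas such clusters are exponentially rare. For the upper bound, we show that the interface tension of $\sigma$ is at least of order $(1-\beta_\sigma)^3$ and at most $2/\xi$.

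### A. Long clusters

In Secs. III.A and III.B the parameters are $p_\lambda$.

**Lemma 2.** *Under $P_R$, the probability that $\eta^*$ has a cluster of diameter at least $m$ containing no boundary face is at most $32R^2m\,e^{-\kappa m}$.*

*Proof.* Let $\mathcal K$ be the union of the $\eta^*$-clusters that contain a boundary face. It determines the boundary loops. Summing over jumps gives each interior loop the weight $\sqrt q$. By Euler's formula, the weight of $\eta$ is $q^{|\eta^*|/2+k(\eta^*)}$ times a function of $\mathcal K$.

Given $\mathcal K$, the configuration $\eta^*$ on the remaining faces is thus a free self-dual random-cluster model, which is dominated by $\phi$. Apply (R1) and sum over the $4R^2$ faces and the $8m$ points at distance $m$ from each. ∎

The next lemma plays the drift of the heights against their reflection symmetry, an idea due to Ray and Spinka [17].

**Lemma 3.** *Let $E$ be the set of edges strictly inside a circuit that surrounds the origin at distance at least $2m$. With $P_E$-probability at least $\lambda/4$, $\eta^*$ contains a path of diameter at least $m$.*

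*Proof.* Let $f$ be a face at the origin, and let $p$ be the probability that a boundary loop surrounds $f$. At most one boundary loop can do so.

The height $h(f)$ is the sum of the jumps of the loops around $f$. It is odd, so there is at least one such loop. Its mean is zero, by the symmetry $\rho\to-\rho$. Hence

$$0\ge(1-p)\tanh\lambda-p,$$

and $p\ge\lambda/4$. A boundary loop around $f$ is the outer boundary of an $\eta^*$-cluster that contains a face adjacent to the circuit. That cluster has diameter at least $2m-1$. ∎

### B. Circuits at polynomial cost

**Lemma 4.** *Consider a positively associated percolation on a square lattice, with diagonal steps possibly allowed. Let $S$ be a square of side $\ell$. Let $A$ be the event that a given point $a$ on its left side is joined within $S$ to a given point on its right side. For a lattice point $z$ and an integer $k\ge1$, put*

$$\mathcal A=\{y:(2k-1)\ell\le\|y-z\|\le(2k+1)\ell\}.$$

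*Suppose that every image of $A$ under a lattice symmetry taking $S$ into $\mathcal A$ has probability at least $p$. Then $\mathcal A$ contains a circuit around $z$ with probability at least $p^{16k}$.*

*Proof.* The event $A$ and its mirror image in the right side of $S$ together join $a$ to $a+(2\ell,0)$. They do so within a rectangle that stays within distance $\ell$ of the segment between these points.

Divide the boundary of $z+[-2k\ell,2k\ell]^2$ into $8k$ segments of length $2\ell$, and place a copy of this pair of events on each. The rectangles are convex and lie in $\mathcal A$. The resulting closed walk therefore winds once around $z$. Positive association gives the bound. ∎

Let $\mathcal C_j(x)$ be the event that an $\omega_s$-open circuit surrounds $x$ within $\{y:2j\le\|y-x\|\le6j\}$, and let $\mathcal C_j=\mathcal C_j(0)$. A *ring* is a circuit of faces with constant $\rho$, diagonal steps allowed, that lies in $\Lambda_{90m}$ and surrounds $\Lambda_{24m}$.

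**Lemma 5.** *Let $N=300m$ and suppose that $\langle s_0\rangle_N^+\ge N^{-2}$.*

*(a) $P_{200m}(\mathcal C_j)\ge N^{-96}$ for $j=m$ and $j=4m$.*

*(b) Let $\gamma$ be a circuit in $\Lambda_{24m}$, and let $E'$ be the set of edges of $E_{100m}$ strictly outside $\gamma$. Under $P_{E'}$, a ring of sign $+$ exists with probability at least $N^{-C_0}$, where $C_0$ is an absolute constant.*

*Proof.* (a) By a union bound and rotation symmetry, some point on the right side of $\Lambda_j$ is joined to $0$ within $\Lambda_j$ with $P_N$-probability at least $N^{-2}/(8j)\ge N^{-3}$. By FKG, this point is joined to its mirror image on the left side with probability at least $N^{-6}$.

For $\|y\|\le24m$ we have $E_{200m}\subset E_N+y$. The same bound thus holds under $P_{200m}$ for all symmetric images of this event centred at such $y$. Apply Lemma 4 with $\ell=2j$ and $k=1$.

(b) Let $38m\le\|x\|\le83m$, and let $Q$ be $P_{200m}$ translated to $x$. Then

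$$E_{6m}+x\subset E'\subset E_{200m}+x,$$

so $P_{E'}$ dominates $Q$. Couple the two measures monotonically. Reveal edges from the outside until the outermost circuit realizing $\mathcal C_m(x)$ in the $Q$-configuration is found. This circuit is open in both configurations, so their interiors can be completed identically. For every event $A$ that depends only on $\rho$ in $\Lambda_m(x)$, it follows that

$$P_{E'}(A)\ge Q\big(A\cap\mathcal C_m(x)\big). \tag{5}$$

Under $Q(\,\cdot\mid\mathcal C_m(x))$, the field $\rho$ is invariant under sign reversal and under the symmetries of the square. Among the faces of $\Lambda_m(x)$, either the $+$ faces cross from left to right with diagonal steps allowed, or the $-$ faces cross from top to bottom. The first event therefore has conditional probability at least $1/2$.

Fix the most likely of the $4m^2$ pairs of endpoints, and let $A$ be the corresponding crossing event. By (a), the right side of (5) is at least $N^{-96}/(8m^2)\ge N^{-98}$. The same bound holds for all symmetric images of $A$ and all $x$ in the stated range.

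By Lemma 1, we may now apply Lemma 4 on the lattice of faces, with $\ell=2m-1$, $k=20$ and $z$ a face at the origin. This gives (b) with $C_0=98\cdot320$. ∎

### C. Lower bound

**Proposition 6.** *Let $C_1=2C_0+400$, $m=\lceil C_1\xi\ln\xi\rceil$ and $N=300m$. For all small $\lambda$, one has $\langle s_0\rangle_N^+<N^{-2}$ at $p_\lambda$.*

*Proof.* Suppose not, and work under $P_{100m}$, which dominates $P_{200m}$. By Lemma 5(a) and FKG, $\mathcal C_m\cap\mathcal C_{4m}$ has probability at least $N^{-192}$.

Let $I$ be the event that $\eta^*$ contains a path of diameter at least $m$ inside $\Lambda_{6m}$. Condition on the outermost circuit realizing $\mathcal C_m$ and on the bonds outside it. Lemma 3 gives

$$P_{100m}(I\cap\mathcal C_{4m})\ge\tfrac\lambda4N^{-192}.$$

Now condition instead on the innermost circuit $\gamma$ realizing $\mathcal C_{4m}$, and on $\omega_s$, $\omega_\sigma$, $h-h(\gamma)$ and $\eta$ inside it. This decides $I$, and it leaves the outer bonds with the law $P_{E'}$. On $I$, choose one of the long paths. The sign $\rho$ is constant along it.

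Given all the bonds, the signs $\rho$ outside $\gamma$ are independent of $\sigma$ and of the inside, and rings of either sign are equally likely. By Lemma 5(b), the path is therefore enclosed by a ring of the opposite sign with conditional probability at least $N^{-C_0}$.

A cluster of $\eta^*$ has constant $\rho$ and cannot cross such a ring. The cluster of the path then contains no boundary face. Lemma 2 gives

$$\tfrac\lambda4N^{-192-C_0}\le N^3e^{-\kappa m}\le N^3\xi^{-C_1}.$$

For small $\lambda$ we have $N\le\xi^2$ and $\lambda/4\ge\xi^{-2}$, so this is impossible. ∎

We now move off the self-dual line. Insert the signs $\sigma$ in (4) and sum over $\omega_\sigma$. The nonzero edge weights of the pair $(\sigma,\omega_s)$ are then $u$, $1+v$ and $1$. Their logarithms are Lipschitz functions of $(J,M)$ near $P$.

Moving $(J,M)$ a distance $\delta$ thus changes $\langle s_0\rangle_N^+$ by a factor of at most $e^{CN^2\delta}$. For $\delta\le cN^{-2}$, we still have $M>J$, and $8N\langle s_0\rangle_N^+\le16/N<1$. By (R2), $s$ is disordered throughout this disc. Since $N$ is of order $\xi/\lambda$,

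$$\operatorname{dist}(p_\lambda,\Gamma_s)\ge cN^{-2}\ge c'\lambda^2e^{-\pi^2/\lambda}. \tag{6}$$

### D. Upper bound

Let $(J,M)=p_\lambda$ and consider the couplings $(\beta J,\beta M)$ with $0<\beta\le1$. Write $\mu(\beta)=\lim_n\langle\sigma_0\rangle_n^+$. We first need the mean-field bound, with a constant that does not degenerate at $P$.

**Lemma 7.** *For $\beta_\sigma<\beta\le1$, one has $\mu(\beta)\ge c(\beta-\beta_\sigma)$.*

*Proof.* Put $\alpha=\partial_\beta\ln u$ and $\alpha'=\partial_\beta\ln v$. Then

$$\alpha\ge\beta^{-1}+2M,\qquad \beta^{-1}\le\alpha'\le\beta^{-1}+2(M-J).$$

In particular $\alpha\ge\alpha'\ge1$. For an increasing event $A$, FKG gives

$$\partial_\beta P_E(A)=\sum_e\operatorname{Cov}\big(\mathbf 1_A,\ \alpha'\omega_\sigma(e)+(\alpha-\alpha')\omega_s(e)\big)\ge\sum_e\operatorname{Cov}\big(\mathbf 1_A,\omega_\sigma(e)\big).$$

Let $B_n$ be the graph-distance ball, and let $\theta_n=P_{2n}(0\leftrightarrow\partial B_n)$, with connections in $\omega_\sigma$. Then $\theta_n\to\mu$. Lemma 3.2 of [18] applies to any monotonic bond measure. It bounds the last sum below by

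$$\frac{n\,\theta_n(1-\theta_n)}{4\max_{x\in B_n}\sum_{k<n}P_{2n}(x\leftrightarrow\partial B_k(x))}.$$

For $k\le n/2$, the probability in the denominator is at most $\theta_k$. It also decreases in $k$, so the sum is at most $2\sum_{k<n}\theta_k$. Closing the four edges at the origin shows that $1-\theta_n\ge(1+u+v)^{-4}$. Hence

$$\theta_n'\ge c\,n\,\theta_n\Big/\sum_{k<n}\theta_k ,$$

with $c$ independent of $\lambda$. By Lemma 3.1 of [18], this inequality yields a threshold $\beta_1$ with exponential decay below it and $\lim\theta_n\ge c(\beta-\beta_1)$ above it. Necessarily $\beta_1=\beta_\sigma$. ∎

Let $Z_n^+$ be the partition function in $\Lambda_n$ with plus boundary conditions. For $Z_n^\pm$, keep $s=+$ on the boundary, but set $t=\sigma=-$ at the boundary sites with second coordinate at most $0$. The interface tension at $p_\lambda$ is

$$\tau=\limsup_{n\to\infty}\frac1{2n}\ln\frac{Z_n^+}{Z_n^\pm}\bigg|_{\beta=1}.$$

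**Lemma 8.** $\tau\ge c(1-\beta_\sigma)^3$.

*Proof.* We follow the argument of Lebowitz and Pfister [19] for the Ising model. Write $\delta(X)=\langle X\rangle^+-\langle X\rangle^\pm$. Then

$$\partial_\beta\ln(Z_n^+/Z_n^\pm)=\sum_{xy\in E_n}\big[J\delta(s_xs_y)+J\delta(t_xt_y)+M\delta(\sigma_x\sigma_y)\big].$$

Both systems are Ising systems in the spins $s,t$ with multispin couplings. The couplings of the first dominate the absolute values of those of the second. In this situation, Lebowitz's inequality [20] states that, for any spin products $X,Y$,

$$\delta(XY)\ge\big|\langle X\rangle^+\langle Y\rangle^\pm-\langle X\rangle^\pm\langle Y\rangle^+\big|.$$

It also holds when $X$ is a fixed boundary spin. Thus every term in the sum is nonnegative.

Put $r_x=\langle\sigma_x\rangle^\pm/\langle\sigma_x\rangle^+$. Since $\langle\sigma_x\rangle^+\ge\mu$, we have $\delta(\sigma_x\sigma_y)\ge\mu^2|r_x-r_y|$. Along each of the $2n-1$ interior columns, $r$ passes from $-1$ to $1$. Therefore

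$$\partial_\beta\ln(Z_n^+/Z_n^\pm)\ge2M(2n-1)\,\mu(\beta)^2 .$$

The logarithm vanishes at $\beta=0$. Integrate up to $\beta=1$ and use Lemma 7. ∎

**Lemma 9.** $\tau\le2\kappa$.

*Proof.* In the representation (4), $Z_n^\pm/Z_n^+$ is the probability that the two parts of the boundary are not joined by $\omega_\sigma$ within $E_n$. It is at least the probability that $\omega_\sigma^*$ joins the two faces at which the boundary sign changes.

Fix $k$ and $r$. Let $D$ be the event that $\omega_\sigma^*$ joins a face $f$ at the origin to $f+(k,0)$ within $\Lambda_r$. A path between the two boundary faces can be built from at most $2n/k$ translates of $D$ and $O(r+k)$ single dual edges. Each translate that fits in $\Lambda_n$ has probability at least $P_r(D)$. Each single dual edge is open with probability at least $(1+u+v)^{-1}$.

Apply FKG, and let $n\to\infty$ and then $r\to\infty$. This gives

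$$P_\infty\big(f\leftrightarrow f+(k,0)\text{ in }\omega_\sigma^*\big)\le e^{-\tau k}.$$

By the self-duality in (R3), reflection symmetry and FKG,

$$P_\infty(0\leftrightarrow x\text{ in }\omega_s)\le e^{-\tau\|x\|}\quad\text{for all }x. \tag{7}$$

Now take the height function of (R3). The faces $f$ and $f+(k,k)$ lie in one dual cluster with probability $\phi(0\leftrightarrow(k,k))$. Given the clusters and all other jumps, the jump across the outer loop of this cluster takes each value with probability at least $1/9$. At least one of the two values gives the cluster a height different from $1$.

In that case both faces belong to one finite component of faces of height different from $1$. The outer boundary of this component is $\omega_s$-open, surrounds $f$, and has diameter at least $k$. A union bound over its diameter $j$ and a pair of its extreme points gives, by (7),

$$\tfrac19\,\phi(0\leftrightarrow(k,k))\le C\sum_{j\ge k}j^4e^{-\tau j}.$$

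The claim follows from (R1) as $k\to\infty$. ∎

Lemmas 8 and 9 give $1-\beta_\sigma\le C\kappa^{1/3}$. Since $\beta_\sigma p_\lambda\in\Gamma_\sigma$,

$$\operatorname{dist}(p_\lambda,\Gamma_\sigma)\le Ce^{-\pi^2/(6\lambda)}. \tag{8}$$

### E. The shape of the bifurcation

Near $P$, duality is a smooth involution that fixes $p_\lambda$ and exchanges the two curves. The distances from $p_\lambda$ to $\Gamma_\sigma$ and to $\Gamma_s$ are therefore comparable, so (6) and (8) prove (3). By (2), $1/\lambda=1/\sqrt{8\Delta}+O(\lambda)$, which gives the last statement of the Theorem. ∎

Every point of $\Gamma_\sigma$ near $P$ has the form $\beta_\sigma p_\lambda$. By the bound on $1-\beta_\sigma$ and duality, both branches stay within $O(\Delta^k)$ of the self-dual line, for every $k$. They do not coincide with that line, so neither branch extends to a regular analytic arc through $P$.

## IV. Conclusion

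On the square lattice, the phase $F_\sigma$ opens at the Potts point as an infinitely flat cusp, whose width has a logarithm of order $-(M-J)^{-1/2}$. This excludes the power-law opening that scaling about a hyperbolic fixed point would give.

In terms of the correlation length $\xi$, the width lies between $c(\xi\ln\xi)^{-2}$ and $C\xi^{-1/3}$. The field-theoretic picture [10], together with the thermal exponent $3/2$ of the 4-state Potts model, suggests $\xi^{-3/2+o(1)}$. Our bounds bracket this value but do not establish it. The proofs rely on planar duality and give no information on $d=3$.
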